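# Classification of Macroscopic Degeneracy and Exact Large-$N$ Dynamics in an Infinite-Range Many-Body Floquet Spin System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharma and Bhosale [Phys. Rev. B **110**, 064313 (2024)] studied $N$ qubits with all-to-all Ising coupling $J$, kicked with period $\tau=\pi/4$. At $J=1/2$ and even $N$ they found a highly degenerate spectrum and periodic entanglement, and they asked whether other couplings show such signatures of integrability. We determine all real $J$ for which some level has multiplicity proportional to $N$. For even $N$ this happens exactly when $6J$ or $8J$ is an integer, and for odd $N$ exactly when $J$ or $3J/2$ is an integer. At the new couplings these levels hold a fraction $1/3$, $1/4$, $1/8$ or $1/12$ of the states. For every rational $J$ we obtain the large-$N$ quasienergy distribution exactly. We prove that the entanglement of generic coherent states grows linearly in time at all rational couplings except the known recurrent ones. For $J=1/2$ and odd $N$, the quasienergies become uniformly distributed and the entropy grows at the rate $\ln2$ per kick.

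## I. Introduction

Long-range spin interactions can be engineered in ion traps and optical cavities [1]. When they are uniform and of infinite range, the qubits form one collective spin, and periodic kicking gives the quantum kicked top (QKT) [2]. This system is a standard setting for comparing entanglement in regular and chaotic dynamics, but few exact results are available for it at large size.

Sharma and Bhosale [3,4] diagnosed quantum integrability in this model by three signatures: a highly degenerate spectrum, a periodic Floquet operator, and periodic entanglement. At $\tau=\pi/4$ they found them for $J=1$, and for $J=1/2$ with even $N$. In Ref. [4] the sizes $N=6,8,10,12$ were solved exactly. Three further observations were numerical: the maximal concurrence decays with $N$, the entanglement is aperiodic for odd $N$, and the quasienergies for odd $N$ look almost uniform. Arbitrary initial coherent states were treated for $N\le10$ in Ref. [5].

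Related work has mostly concerned exact recurrence. Zou and Wang [6] showed that a resonant twist splits a coherent state into finitely many copies. Anand, Davis and Ghose [7] proved the recurrences at integer $J$ and observed period 48 at half-odd $J$ for even $N$. Purohit and Bhosale [8] proved this period at $J=1/2$, and excluded a period on the full qubit space for odd $N$. References [9,10] give arithmetic tests for recurrence at a given size and coupling. These works do not determine the large-$N$ spectrum when there is no recurrence.

In this work we classify macroscopic degeneracy for **every real $J$** (Theorem 3). We also solve the large-$N$ spectral problem for **every rational $J$** (Theorem 2) and derive the accompanying entanglement dynamics (Theorems 1 and 4).

Several tools are borrowed. The limit from large spin to a regular representation is as in Gamburd, Jakobson and Sarnak [11]. The structure of the rotation groups involved is due to Radin and Sadun [12]. Our self-consistency equations are a form of the subordination of Biane and Voiculescu [13], derived in the manner of Haagerup [14]. Our counting formula adapts known results on atoms of free convolutions [15,16]. We prove the versions that we need.

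Section II defines the model. Section III solves a family of couplings that contains $J=1/2$ with odd $N$, and Sec. IV treats all rational couplings. Section V gives the results for general $J$, and Sec. VI concludes. The longer proofs are in the Supplemental Material (Secs. S1–S5).

## II. Model

The Floquet operator of Ref. [4] is

$$\mathcal U=\exp\Big(-iJ\tau\sum_{l<l'}\sigma^z_l\sigma^z_{l'}\Big)\exp\Big(-i\tau\sum_l\sigma^y_l\Big).$$

As in that work, we set $\tau=\pi/4$ and restrict to the permutation-symmetric subspace, of dimension $N+1$. Put $S_a=\frac12\sum_l\sigma_l^a$ and $r_a(\varphi)=e^{-i\varphi S_a}$. Then $\mathcal U=e^{i\pi JN/8}V$, where

$$V=T_zR,\qquad T_a=t(S_a),\qquad t(m)=e^{-i\pi Jm^2/2},\qquad R=r_y(\pi/2).\tag{1}$$

This is the QKT with spin $j=N/2$ and twist strength $j\pi J$. **Throughout, $N\to\infty$ at fixed parity, and this limit is taken before any limit in the kick number $n$.**

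For rational $J$, write $J=2p/q$ with $p,q$ coprime and $q\ge1$. Since $t(m+q)=(-1)^{p(N+q)}t(m)$, Fourier expansion writes $T_a$ as a combination of $q$ rotations $r_a(\varphi)$ with $e^{iq\varphi}=(-1)^{p(N+q)}$ [6].

Let $O$ be the rotation group of the cube, and let $G$ be generated by $O$ and $r_z(\pi/2q)$. Then

$$V^n=\sum_{g\in G}c_n(g)\,g,\tag{2}$$

with at most $q^n$ terms. We fix a lift of each $g$ to $SU(2)$ and identify $-1\in SU(2)$ with the number $(-1)^N$. The coefficients then depend on $N$ only through its parity.

For a finite combination $x$ of rotations, let $\langle x\rangle$ be the coefficient of the identity. A nontrivial rotation has a character bounded in $N$, so

$$\operatorname{tr}x=(N+1)\langle x\rangle+O(1).\tag{3}$$

These combinations act by left multiplication on $\ell^2(G)$, whose norm is $\|x\|^2=\langle x^\dagger x\rangle$. The trace $\langle\cdot\rangle$ extends to the von Neumann algebra they generate. By Eq. (3), the eigenvalue distribution of $V$ converges weakly to the measure $\mu$ on the unit circle with moments $\langle V^n\rangle$.

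Call a multiple of $\pi/2q$ *proper* if it is not a multiple of $\pi/2$. A *reduced word* is a product of rotations by proper angles about coordinate axes, with neighboring axes different.

**Lemma 1** (cf. Ref. [12]; proof in Sec. S1). *No nonempty reduced word lies in $O$. Every $g\in G$ is a reduced word times an element of $O$. The length $|g|$ of the word, its leftmost axis, and its leftmost angle modulo $\pi/2$ are determined by $g$.*

The initial states are coherent states $|\psi\rangle^{\otimes N}$ with Bloch vector $\mathbf r_0=(x_0,y_0,z_0)$. We call such a state *generic* if no nontrivial element of $G$ fixes $\mathbf r_0$. This excludes only countably many states.

For a generic state, Eq. (2) gives a superposition of distinct coherent states. Their overlaps on $L$ qubits decay exponentially in $L$. Hence, for a bipartition with both parts growing, the Schmidt weights tend to $|c_n(g)|^2$. The limiting entanglement entropy and single-qubit Bloch vector are

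$$\mathcal E_n=-\sum_g|c_n(g)|^2\ln|c_n(g)|^2,\qquad \mathbf r_n=\sum_g|c_n(g)|^2\,g\mathbf r_0.\tag{4}$$

The single-qubit linear entropy is $S_{\rm lin}(n)=(1-|\mathbf r_n|^2)/2$. For other coherent states, coinciding terms must first be merged.

In either case, the two-qubit density matrix at fixed $n$ is exponentially close in $N$ to a mixture of product states. The concurrence is Hölder continuous, so it is exponentially small. At $J=1/2$ and even $N$ we have $V^{48}=1$ [8], so this also holds for the maximum over time. This proves the decay of $C_{\max}$ seen in Ref. [4].

## III. Exact solution for odd $N$ and couplings with even denominator

Let $N$ be odd and $4\mid q$. The coupling $J=1/2$ is the case $q=4$. The operators $ir_a(\pi)=\pm\sigma_a^{\otimes N}$ anticommute like Pauli matrices. Moreover, $Q_a^\pm=[1\pm ir_a(\pi)]/2$ projects onto $S_a\equiv\pm\frac12\pmod 2$.

We have $t(m+q/2)=e^{-i\pi p(m+q/4)}t(m)$. The factor is $i$ on one class of $m$ modulo 2 and $-i$ on the other. On each class, $t$ is therefore a combination of $q/4$ exponentials, with frequencies defined modulo $\pi$.

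The relation $t(m+2)\propto e^{-4\pi ipm/q}t(m)$ permutes these frequencies cyclically, so their coefficients have equal modulus. Thus

$$T_a=\sum_{\varphi\in\Phi}\kappa(\varphi)\,r_a(\varphi)\,Q_a^{\eta(\varphi)},\qquad|\kappa(\varphi)|^2=4/q.$$

Here $\Phi$ consists of the $q/2$ odd multiples of $\pi/q$ in $(-\pi/2,\pi/2)$, all of which are proper. The signs satisfy $\eta(-\varphi)=-\eta(\varphi)$.

Now $V^n=R^nT_{a_n}\cdots T_{a_1}$, with $a_1,a_2,a_3,\ldots=x,z,x,\ldots$. Each $Q_a^\pm$ commutes with every $T_b$. Expanding the leftmost twist first and moving its projector to the right gives

$$V^n=R^n\sum_{\varphi_1,\ldots,\varphi_n\in\Phi}\Big[\prod_i\kappa(\varphi_i)\Big]\,w\;Q_{a_1}^{\eta_1}\cdots Q_{a_n}^{\eta_n},\qquad w=r_{a_n}(\varphi_n)\cdots r_{a_1}(\varphi_1),\tag{5}$$

where $\eta_i=\eta(\varphi_i)$. In the Pauli algebra, the product of projectors equals $2^{-(n-1)/2}|\eta_1\rangle_x\,{}_{a_n}\langle\eta_n|$ up to a phase.

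By Lemma 1, no term of Eq. (5) is the identity. Hence $\langle V^n\rangle=0$ for all $n\ge1$, and $\mu$ is uniform.

### A. Initial states $\otimes^N|0\rangle$ and $\otimes^N|+\rangle_y$

Each of these states spans, together with its antipode, a qubit for the Pauli algebra. In that qubit, $|\eta_1\rangle_x$ is an equal-weight superposition of the two antipodal states.

The overlap with ${}_{a_n}\langle\eta_n|$ has modulus $2^{-1/2}$, with one exception. For $\otimes^N|0\rangle$ and even $n$, only one value of $\eta_n$ contributes.

The points $\pm w\mathbf r_0$ are all distinct (Sec. S1). The evolved state is therefore an equal-weight superposition of distinct coherent states. They come in antipodal pairs, so $\mathbf r_n=0$ for $n\ge1$.

### B. Generic initial states

For even $n$, the product of projectors contains the identity and all three half-turns with equal weight. Hence $\mathbf r_n=0$.

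For odd $n$, it contains $\{1,r_x(\pi)\}$ if $\eta_1=\eta_n$ and $\{r_y(\pi),r_z(\pi)\}$ otherwise, again with equal weights. The average of $\mathbf r_0$ over the pair is $\eta_1\eta_nx_0\hat x$. This vector is fixed by $r_x(\varphi_1)$, so for $n\ge3$ the sum over $\varphi_1$ vanishes.

All the rotations that occur are distinct (Sec. S1). Counting them completes the following result.

**Theorem 1.** *Let $N$ be odd and $4\mid q$. The limiting quasienergy distribution is uniform. For $n\ge1$, the limiting entanglement spectrum is flat, and $\mathcal E_n=n\ln(q/2)+\ln d$, with $d$ as follows.*

| Initial state | $n$ odd | $n$ even |
|---|---|---|
| $\otimes^N\lvert0\rangle$ | 2 | 1 |
| $\otimes^N\lvert+\rangle_y$ | 2 | 2 |
| generic | 2 | 4 |

*For all these states, $S_{\rm lin}(n)=1/2$ for $n\ge2$.*

In particular, the deviation $\delta(n)=\|\mathcal U^n-\mathcal U\|_{\rm HS}^2/2N$ of Ref. [4] equals $1+O(1/N)$ for each $n\ge2$.

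## IV. Exact solution for all rational couplings

### A. Block structure

Write $T=T_z$ and $Y=R^2$. We use three finite-dimensional algebras:

- $\mathcal A$ is generated by $Y$ and the even functions of $S_z$ with frequencies in $(\pi/2q)\mathbb Z$. It is commutative and contains $T$.
- $\mathcal B\subset\mathcal A$ is defined in the same way, with frequencies in $(\pi/2)\mathbb Z$.
- $\mathcal C$ is generated by $\mathcal B$ and $R$.

We call the minimal projectors $e_c$ of $\mathcal B$ *channels*, with weights $w_c=\langle e_c\rangle$. For $b\in\mathcal B$ we write $b=\sum_cb_ce_c$. Let $E$ be the orthogonal projection onto $\mathcal B$, and call $x$ *centered* if $E[x]=0$.

**An alternating product of centered elements of $\mathcal A$ and $\mathcal C$ is centered.** To see this, let $D\subset O$ be the subgroup preserving the $z$ axis. The part of an element of $\mathcal C$ supported on $D$ has the form $f_1(S_z)+f_2(S_z)Y$. It commutes with $Y$, so $f_1$ and $f_2$ are even and it lies in $\mathcal B$.

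Centered elements of $\mathcal C$ are therefore supported on $O\setminus D$. Centered elements of $\mathcal A$ involve only proper angles. Moving all elements of $O$ to the right turns each term of an alternating product into a reduced word times an element of $O$. Lemma 1 then gives the claim.

The irreducible representations of the binary octahedral group split $R$ into blocks. Each basis vector of a $d$-dimensional representation carries weight $d/24$ in $\langle\cdot\rangle$. The blocks group into sectors invariant under $T$ and $R$. Below, block weights are per basis vector and relative to the sector.

For even $N$, the dimensions are $1,1,2,3,3$, and there are three sectors.

- **Type I** has $Y=1$, even $m$, and total weight $1/4$. Its channels $+$ and $-$ are $m\equiv0$ and $m\equiv2\pmod4$. Here $r_z(\pi/2)$ and $R$ act as two different transpositions in $S_3$. The blocks are $R=1$ on $+$ and $R=-1$ on $-$, each of weight $1/6$, and $R=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix}$ on $(+,-)$, of weight $1/3$.
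- **Type II** has $Y=1$, odd $m$, and total weight $1/4$. It is one channel, with blocks $R=\pm1$ of weight $1/2$ each.
- **Type III** has $Y=-1$ and total weight $1/2$. Its channels are $m\equiv0$, $m\equiv2\pmod4$, and odd $m$. The blocks are $R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ on $(0,\text{odd})$ and on $(2,\text{odd})$, each of weight $1/4$.

For odd $N$, the representations are spin $1/2$, its product with the sign character, and spin $3/2$. The two sectors $Y=\mp i$ have weight $1/2$ each. Both are of type I, with $R$ multiplied by $e^{\mp i\pi/4}$. The channels $+$ and $-$ are now $2m\equiv\pm1$ and $2m\equiv\pm3\pmod8$.

### B. Quasienergy distribution

For $W=T$ or $R$, and $\omega\in\mathcal B$ with all $|\omega_c|<1$, define

$$h_W(\omega)=\frac{E[W(1-\omega W)^{-1}]}{E[(1-\omega W)^{-1}]}.$$

These are explicit rational functions. For $T$, the map $E$ averages over one period of $m$ in each channel. For $R$, it takes weighted averages of diagonal entries of the blocks above.

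Each component satisfies $|h_W(\omega)_c|\le1$. Indeed, $\xi=(1-\omega W)^{-1}e_c$ obeys $\xi=e_c+\omega W\xi$, so the centered part of $\xi$ is no longer than that of $W\xi$. Since $\|W\xi\|=\|\xi\|$, it follows that $\|E[W\xi]\|\le\|E[\xi]\|$. The same equation then shows that $E[\xi]\ne0$.

For $|z|<1$, consider

$$\alpha=h_T(z\beta),\qquad\beta=h_R(z\alpha).\tag{6}$$

Iteration from zero gives analytic functions bounded by 1, and each step fixes one more Taylor coefficient. By Montel's theorem the iterates converge to an analytic solution, which is unique. The solution is algebraic, because the system is rational and its Jacobian at $z=0$ is the identity.

Put

$$\Gamma=(1-z\alpha\beta)^{-1},\qquad A=(1-z\beta T)^{-1}(T-\alpha),\qquad C=(R-\beta)(1-z\alpha R)^{-1}.$$

Equation (6) says that $A$ and $C$ are centered. It follows that $E[(1-z\beta T)^{-1}]=E[(1-z\alpha R)^{-1}]=\Gamma$. Direct multiplication gives

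$$1-zTR=(1-z\beta T)(\Gamma-zA\Gamma C)(1-z\alpha R).$$

For small $z$, the resolvent $\mathcal G(z)=(1-zV)^{-1}$ is therefore

$$\mathcal G=(1-z\alpha R)^{-1}\Gamma^{-1}\sum_{k\ge0}\big(zA\Gamma C\Gamma^{-1}\big)^k\,(1-z\beta T)^{-1}.\tag{7}$$

Multiply this on the right by an element of $\mathcal A$, or on the left by an element of $\mathcal C$. The terms with $k\ge1$ remain sums of alternating centered products and have zero trace. The term $k=0$ gives

$$\langle x\mathcal G\rangle=\langle x(1-z\beta T)^{-1}\rangle\quad(x\in\mathcal A),\qquad\langle x\mathcal G\rangle=\langle x(1-z\alpha R)^{-1}\rangle\quad(x\in\mathcal C).\tag{8}$$

These identities extend analytically to $|z|<1$. Taking $x=1$ and using Stieltjes inversion, we obtain the following.

**Theorem 2.** *For every rational $J$ and either parity of $N$,*

$$\int\frac{d\mu(\lambda)}{1-z\lambda}=\sum_c\frac{w_c}{1-z\alpha_c(z)\beta_c(z)},$$

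*where $\alpha,\beta$ solve Eq. (6). There are six channels for even $N$ and four for odd $N$. The right side is algebraic, so $\mu$ consists of finitely many atoms and a density that is analytic outside a finite set.*

### C. Counting degenerate states

Work in one sector, with the trace and $\mu$ normalized to it. Choose a set $K$ of channels, and phases $\hat\alpha_c,\hat\beta_c$ with $\hat\alpha_c\hat\beta_c=\lambda$ for $c\in K$. Let $e_K=\sum_{c\in K}e_c$.

Within the range of $e_K$, let $P_A\in\mathcal A$ project onto the solutions of $T\xi=\hat\alpha\xi$. Let $P_C\in\mathcal C$ project onto the solutions of $R\xi=\hat\beta\xi$. A common solution satisfies $V\xi=\lambda\xi$.

By Eq. (3), the common solutions make up at least a fraction $\Delta-O(1/N)$ of the sector, where

$$\Delta=\langle P_A\rangle+\langle P_C\rangle-\langle e_K\rangle=\langle P_C\rangle-\sum_{c\in K}w_c(1-\nu_c).\tag{9}$$

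Here $\nu_c$ is the fraction of $m$ in channel $c$ with $t(m)=\hat\alpha_c$. Weak convergence gives $\Delta\le\mu(\{\lambda\})$. This count accounts for every atom:

**Lemma 2** (proof in Sec. S2). *If $\mu(\{\lambda\})>0$, then $\Delta=\mu(\{\lambda\})$ for some choice of $K,\hat\alpha,\hat\beta$.*

We now list the optimal choices. A $2\times2$ block is not diagonal, so it contributes at most one vector to $P_C$, and only if both its channels lie in $K$. In type I, dropping the overall phase for odd $N$, the condition for such a vector is

$$\lambda^2+\tfrac12(\hat\alpha_+-\hat\alpha_-)\lambda-\hat\alpha_+\hat\alpha_-=0.\tag{10}$$

The two roots are distinct, being eigenvalues of a nondiagonal unitary matrix. The $1\times1$ blocks require $\lambda=\hat\alpha_+$ or $\lambda=-\hat\alpha_-$, and these solve Eq. (10) only if $\hat\alpha_+=\hat\alpha_-$. In type III, the block $(c,\text{odd})$ requires $\lambda^2=-\hat\alpha_c\hat\alpha_{\rm odd}$. Equation (9) then gives the following values.

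| Case | Choice | $\langle P_C\rangle$ | $\Delta$ |
|---|---|---|---|
| I(a) | one channel $c$ | $1/6$ | $\nu_c/2-1/3$ |
| I(b) | both channels, $\hat\alpha_+\ne\hat\alpha_-$ | $1/3$ | $(\nu_++\nu_-)/2-2/3$ |
| I(c) | both channels, $\hat\alpha_+=\hat\alpha_-$ | $1/2$ | $(\nu_++\nu_-)/2-1/2$ |
| II | the single channel | $1/2$ | $\nu_{\rm odd}-1/2$ |
| III | all channels, $\hat\alpha_0=\hat\alpha_2$ | $1/2$ | $(\nu_0+\nu_2)/4+\nu_{\rm odd}/2-1/2$ |

Using only one block in type III omits $\nu_0$ or $\nu_2$ from the last expression, so it gains nothing. Each of the last three rows gives a pair of levels $\pm\lambda$.

## V. Results for general $J$

### A. Degeneracy of the spectrum

First let $J$ be rational, and write $q=2^sq'$ with $q'$ odd. Put $l=m$ for even $N$ and $l=2m$ for odd $N$. Then

$$t=\zeta_1^{\,l^2}\zeta_2^{\,l^2},\tag{11}$$

where $\zeta_1$ is a root of unity of order $q'$. The order of $\zeta_2$ divides $2^{s+1}$ for even $N$ and $2^{s+3}$ for odd $N$, with equality if $s\ge1$.

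By the Chinese remainder theorem the two factors are independent in each channel, and the value of $t$ determines both. Each $\nu_c$ is thus a product of two fractions.

For the first factor, the largest fraction is $1$ if $q'=1$ and $2/3$ if $q'=3$. Otherwise it is at most $2/5$, as one sees by reducing modulo 9 or modulo a prime divisor $\ge5$ of $q'$.

For the second factor we use the squares modulo powers of 2:

- For even $N$, it is constant on odd $m$ iff $s\le2$, on $m\equiv0\pmod4$ iff $s\le3$, and on $m\equiv2\pmod4$ iff $s\le4$. The two even channels share a value iff $s\le1$.
- For odd $N$, it is constant on each channel iff $s\le1$. The two channels share a value iff $s=0$.
- Whenever it is not constant on a channel, no value occurs there with frequency above $1/2$.

If all $\nu_c\le1/2$, no $\Delta$ is positive. This leaves four cases. Let $f$ denote the total mass of the atoms of $\mu$.

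1. **$q=1,2$, or $q=4$ with even $N$.** Here $T\in\mathcal B$, so $V\in\mathcal C$ and $f=1$. These are the known recurrent couplings.

2. **$q'=3$.** All $\nu_c\le2/3$, so I(a) and I(b) give nothing. Each of I(c), II and III gives either two levels with $\Delta=1/6$ or none. For even $N$, all three contribute if $s\le1$, so $f=1/3$. Only II contributes if $s=2$, so $f=1/12$, and none contributes if $s\ge3$. For odd $N$, I(c) contributes only if $s=0$, and then $f=1/3$.

3. **$q=8$, even $N$.** Types II and III give nothing, because $\nu_{\rm odd}\le1/2$ and $\nu_0+\nu_2\le1$. In type I, $T$ is constant on both channels, so the whole sector is atomic. Hence $f=1/4$.

4. **$q=16$, even $N$.** Types II and III again give nothing. In type I, $\hat\alpha_-=e^{-i\pi p/4}$ has $\nu_-=1$, and each of $\hat\alpha_+=\pm1$ has $\nu_+=1/2$. Case I(a) gives one level with $\Delta=1/6$, and I(b) gives four with $\Delta=1/12$. The four are distinct because Eq. (10) determines $\hat\alpha_+$ from $\lambda$ and $\hat\alpha_-$. They differ from the first because $\hat\alpha_+\ne\hat\alpha_-$. Hence $f=\frac14\left(\frac16+\frac4{12}\right)=1/8$.

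By Lemma 2 and Eq. (9), each atom $\lambda$ is an exact eigenvalue at finite $N$, with multiplicity at least $\mu(\{\lambda\})N-O(1)$. Weak convergence bounds this multiplicity above by $\mu(\{\lambda\})N+o(N)$. It also forces the largest multiplicity among the remaining levels to be $o(N)$.

Irrational $J$ has no finite expansion (2) and needs a different argument, given in Sec. S3. Together, these results give the classification.

**Theorem 3.** *Let $J$ be real. A level with multiplicity at least $cN$, for some $c>0$, exists for infinitely many even $N$ if and only if*

$$6J\in\mathbb Z\quad\text{or}\quad8J\in\mathbb Z.$$

*It exists for infinitely many odd $N$ if and only if*

$$J\in\mathbb Z\quad\text{or}\quad\tfrac32J\in\mathbb Z.$$

*For $J=2p/q$ with $p,q$ coprime, the limiting fraction $f$ of states in such levels is as follows.*

| $q$ | 1, 2 | 4 | 3 | 6 | 8 | 12 | 16 | other |
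|---|---|---|---|---|---|---|---|---|
| example of $J$ | 1 | 1/2 | 2/3 | 1/3 | 1/4 | 1/6 | 1/8 | |
| even $N$ | 1 | 1 | 1/3 | 1/3 | 1/4 | 1/12 | 1/8 | 0 |
| odd $N$ | 1 | 0 | 1/3 | 0 | 0 | 0 | 0 | 0 |

*For each irrational $J$, every multiplicity is $O(\sqrt{N\ln N})$.*

For example, take $J=1/4$ and even $N$. The eigenvalues $1$ and $i$ of $V$ each hold $1/24$ of the states. The eigenvalues $e^{i\pi/4}(-1\pm i\sqrt7)/\sqrt8$ each hold $1/12$.

### B. Entanglement dynamics

When $f=1$, the sum (2) is confined to $O$, so $\mathcal E_n\le\ln24$. When $f<1$, the continuous spectrum carries weight to reduced words of growing length. Sections S4 and S5 use this to prove the following.

**Theorem 4.** *Let $J$ be rational and the initial coherent state generic.*

*(a) If $f<1$, there is $c>0$ such that $cn\le\mathcal E_n\le n\ln q$ for all large $n$.*

*(b) If $f=0$, and $N$ is odd or $8\nmid q$, then $S_{\rm lin}(n)\to1/2$.*

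*(c) If $q=3$, then for either parity of $N$,*

$$\lim_{n\to\infty}S_{\rm lin}(n)=\frac12-\frac{x_0^2+z_0^2}{162}-\frac{y_0^2}{450}.$$

For odd $N$ this covers all rational couplings. The single-qubit entropy is periodic at integer $J$ [7], settles below its maximum at $q=3$, and tends to its maximum otherwise.

Reference [5] reported numerically that the time-averaged linear entropy approaches its maximum away from $J=1,1/2$. In our order of limits, part (c) is an exception, with a relative deficit between $1/225$ and $1/81$.

## VI. Conclusions

We have found all real couplings at which the kicked infinite-range Ising model with $\tau=\pi/4$ has macroscopically degenerate levels. This answers, for the spectral signature, the question about other couplings raised in Ref. [4]. We have also determined the large-$N$ quasienergy distribution at every rational coupling, and explained the odd-$N$ observations of that work in the large-$N$ limit.

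The proposed signatures of integrability are not equivalent. For even $N$ and $J=2/3$, $1/3$, $1/4$, $1/6$ or $1/8$, a finite fraction of the spectrum is exactly degenerate while the entanglement grows linearly. The simplest prediction to test experimentally is Theorem 1, which concerns the first few kicks as well as later ones.

Three problems remain open:

1. The dynamics when $n$ grows together with $N$.
2. The limiting quasienergy distribution for irrational $J$.
3. The corresponding classification for $\tau\ne\pi/4$.

## References

1. N. Defenu *et al.*, Rev. Mod. Phys. **95**, 035002 (2023).
2. F. Haake, M. Kuś and R. Scharf, Z. Phys. B **65**, 381 (1987).
3. H. Sharma and U. T. Bhosale, Phys. Rev. B **109**, 014412 (2024).
4. H. Sharma and U. T. Bhosale, Phys. Rev. B **110**, 064313 (2024); arXiv:2405.15797.
5. H. Sharma and U. T. Bhosale, arXiv:2411.16670.
6. Z. Zou and J. Wang, arXiv:2209.01364.
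7. A. Anand, J. Davis and S. Ghose, Phys. Rev. Research **6**, 023120 (2024).
8. A. V. Purohit and U. T. Bhosale, arXiv:2511.13342.
9. A. Anand, D. Valluri, J. Davis and S. Ghose, Quantum **10**, 2074 (2026).
10. A. Anand, D. Valluri and S. Ghose, arXiv:2610.17137.
11. A. Gamburd, D. Jakobson and P. Sarnak, J. Eur. Math. Soc. **1**, 51 (1999).
12. C. Radin and L. Sadun, J. Algebra **202**, 611 (1998).
13. P. Biane, Math. Z. **227**, 143 (1998); D. Voiculescu, Int. Math. Res. Not. **2000**, 79 (2000).
14. U. Haagerup, Fields Inst. Commun. **12**, 127 (1997).
15. H. Bercovici and D. Voiculescu, Oper. Theory Adv. Appl. **104**, 37 (1998); S. T. Belinschi, Integr. Equ. Oper. Theory **46**, 377 (2003).
16. S. T. Belinschi, H. Bercovici and W. Liu, arXiv:1903.09002.

---

# Supplemental Material

## S1. Reduced words

We use the standard ping-pong method, with an extension $|\cdot|_2$ of the 2-adic absolute value to the algebraic numbers.

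Let $\zeta\ne\pm1$ be a root of unity. Then $|1-\zeta|_2=|2|_2^{2^{1-k}}$ if $\zeta$ has order $2^k$, and $|1-\zeta|_2=1$ otherwise. In both cases $|1-\zeta|_2>|2|_2$. Taking $\zeta=-e^{2i\varphi}$ and using $\cos^2\varphi+\sin^2\varphi=1$, we get

$$|\cos\varphi|_2=|\sin\varphi|_2>1\qquad\text{for proper }\varphi.$$

Define $X_z=\{v:|v_x|_2=|v_y|_2>|v_z|_2\}$, and define $X_x,X_y$ cyclically. These sets are disjoint and contain no coordinate vector.

By the ultrametric inequality, a proper rotation about $z$ maps $X_x\cup X_y\cup\{\pm\hat x,\pm\hat y\}$ into $X_z$. The same holds cyclically. A nonempty reduced word therefore sends some coordinate vector into some $X_a$, and so it is not in $O$.

Any $g\in G$ can be brought to the form $wo$ by moving elements of $O$ to the right and merging neighboring rotations about the same axis.

Suppose $wo=w'o'$. If one word is empty, so is the other. Otherwise the leftmost axes agree and the leftmost angles agree modulo $\pi/2$, since $w^{-1}w'$ would otherwise be a nonempty reduced word in $O$. Cancelling these factors and using induction shows that the lengths agree. This proves Lemma 1.

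Now take two words $w,w'$ from Eq. (5) with different angle sequences. Suppose that $wv=\pm w'v$, with $v=\hat z$ or $\hat y$. Let $i$ be the largest index at which the angles differ. Their difference $\chi$ lies in $(-\pi,\pi)\setminus\{0\}$.

- If $i=1$, then $r_x(\chi)v=\pm v$, which is impossible.
- If $i>1$, then $r_{a_i}(\chi)$ maps a point of $X_{a_{i-1}}$ into $X_{a_{i-1}}$. But it maps this set into $X_{a_i}$ if $\chi$ is proper, and into $X_y$ if $\chi=\pm\pi/2$.

Hence the points $\pm wv$ are distinct. Evaluating on $\hat y$ shows that the products of these words with the identity or a coordinate half-turn are also distinct.

## S2. Proof of the counting formula

Work in one sector, and let $P$ be the spectral projector of $V$ at an atom $\lambda$. Set $z=(1-\epsilon)\bar\lambda$. By the spectral theorem, $\epsilon\mathcal G(z)\to P$ in $\ell^2(G)$ as $\epsilon\downarrow0$. Write $E[P]=\sum_cM_ce_c$ and $K=\{c:M_c>0\}$. Then $P=e_KP$.

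Equation (8) gives $E[\mathcal G]=\Gamma$ and $E[R\mathcal G]=\beta\Gamma$. For $c\in K$ it follows that

$$\frac{1-z\alpha_c\beta_c}{\epsilon}\to\frac1{M_c},\qquad\beta_c\to\hat\beta_c:=\frac{E[RP]_c}{M_c},\qquad\alpha_c\to\hat\alpha_c:=\frac{\lambda}{\hat\beta_c}.$$

Both $\hat\alpha_c$ and $\hat\beta_c$ have modulus 1, since $|\alpha_c|,|\beta_c|\le1$ and $z\alpha_c\beta_c\to1$. Set them to zero outside $K$. Then

$$\|RP-\hat\beta P\|^2=2\langle P\rangle-2\operatorname{Re}\langle\hat\beta^\dagger RP\rangle=0.$$

Thus $RP=\hat\beta P$, and $TRP=\lambda P$ gives $TP=\hat\alpha P$. In other words, $P\le P_A$ and $P\le P_C$.

Since $e_cP_AT=\hat\alpha_ce_cP_A$, the first identity in Eq. (8) gives

$$\langle e_cP_A\rangle=\frac{1-z\hat\alpha_c\beta_c}{\epsilon}\,\langle e_cP_A\,\epsilon\mathcal G\rangle.$$

The last factor tends to $w_cM_c>0$. The fraction therefore has a limit $u_c$, and $\langle P_A\rangle=\sum_{c\in K}w_cM_cu_c$.

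Next, $(z\hat\alpha_c\beta_c)(z\alpha_c\hat\beta_c)=(1-\epsilon)z\alpha_c\beta_c$. Expanding to first order shows that $v_c=\lim(1-z\alpha_c\hat\beta_c)/\epsilon$ exists, and that

$$u_c+v_c=1+1/M_c.$$

From $P_CR^{-1}=P_C\hat\beta^\dagger$ we get $P_C(1-z\alpha R)=P_C(1-z\alpha\hat\beta)\hat\beta^\dagger R$. The second identity in Eq. (8) then gives

$$\langle P_C\rangle=\Big\langle P_C\,\frac{1-z\alpha\hat\beta}{\epsilon}\,\hat\beta^\dagger R\;\epsilon\mathcal G\Big\rangle\longrightarrow\sum_{c\in K}w_cM_cv_c.$$

Adding the two traces yields $\langle P_A\rangle+\langle P_C\rangle=\langle P\rangle+\langle e_K\rangle$. This is Lemma 2.

## S3. Irrational couplings

For irrational $J$, the number $\zeta=e^{-i\pi J/8}$ is not a root of unity. There is then an absolute value $|\cdot|_*$ on the algebraic closure of $\mathbb Q(\zeta)$ with $|\zeta|_*>1$:

- If $\zeta$ is transcendental, use a complex embedding that sends it to $\pi$.
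- If $\zeta$ is algebraic but not integral, use a suitable non-Archimedean absolute value.
- If $\zeta$ is an algebraic integer, use a conjugate of modulus greater than 1. One exists by Kronecker's theorem: a nonzero algebraic integer with all conjugates in the closed unit disk is a root of unity.

Thus $|t(m)|_*=\varrho^{m^2}$ for some $\varrho>1$. Multiplicities can be computed over this field.

In this section, $\|\cdot\|$ is the maximum of $|\cdot|_*$ over components in the $S_z$ basis. The symbol $\Lambda$ stands for bounds of the form $e^{O(N\ln N)}$, which may change from line to line.

Each entry of $R^{\pm1}$ is $2^{-N/2}$, times an integer of size at most $2^N$, times the square root of a ratio of binomial coefficients. Hence $\|R^{\pm1}\|\le\Lambda$.

**An uncertainty inequality.** Let $\Pi_k^a$ project onto $|S_a|\le k$. We claim that, for every integer $k\ge0$,

$$\|\xi\|\le\Lambda\Big(\|\Pi^z_{k+1}\xi\|+\|(1-\Pi^x_k)\xi\|\Big).\tag{S1}$$

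This is trivial for $k\ge N/2$, so let $k<N/2$. The half-turn $r_x(\pi)$ is an isometry that commutes with both projectors. We may therefore assume that $\xi$ is one of its eigenvectors. The $S_x$ eigenvalues present in $\xi$ then lie in one class modulo 2, and at most $k+1$ members of this class lie in $[-k,k]$.

For one such member $m$, let $F$ be the Lagrange polynomial equal to 1 at $m$ and 0 at the others. It has degree at most $k$, and $\|F(S_x)\|\le\Lambda$. The component of $\xi$ with $S_x=m$ is

$$\xi_m=F(S_x)\xi-F(S_x)(1-\Pi_k^x)\xi.$$

The matrix $S_x$ is tridiagonal. Its off-diagonal entries and their inverses have absolute value $N^{O(1)}$. The three-term recurrence for an eigenvector therefore gives $\|\xi_m\|\le\Lambda\|\Pi_1^z\xi_m\|$. Tridiagonality also gives $\Pi_1^zF(S_x)=\Pi_1^zF(S_x)\Pi^z_{k+1}$.

So each $\|\xi_m\|$ is bounded by the right side of Eq. (S1). Summing over $m$ proves the claim.

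**The multiplicity bound.** Let $V\xi=\lambda\xi$, and write $|\lambda|_*=\varrho^L$. Then $\xi=\lambda^{-1}T_zR\xi$ and $T_x\xi=\lambda R^{-1}\xi$. Writing $\xi(m)$ for the components in the $S_z$ basis, we obtain

$$|\xi(m)|_*\le\Lambda\varrho^{m^2-L}\|\xi\|,\qquad\|(1-\Pi^x_k)\xi\|\le\Lambda\varrho^{L-k^2}\|\xi\|.$$

Take $B=C_0N\ln N$, and let $k$ be the least nonnegative integer with $k^2\ge L+B$. Suppose that $\xi(m)=0$ whenever $m^2>L-B$ and $|m|\le k+1$. Equation (S1) gives $\|\xi\|\le\Lambda\varrho^{-B}\|\xi\|$. For a large enough constant $C_0$, depending only on $J$, this forces $\xi=0$.

Only $O(\sqrt B)$ components were required to vanish. The eigenspace therefore has dimension $O(\sqrt{N\ln N})$.

## S4. Linear growth of entanglement

The upper bound in Theorem 4(a) follows from the number of terms in Eq. (2). Theorem 1 covers odd $N$ with $4\mid q$. In the remaining cases we show that long words have small amplitudes, and that a finite weight reaches words of length proportional to $n$.

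### Small amplitudes

By the reduction procedure of Sec. S1, $V^n$ is a combination of products

$$\cos(\varphi_kS_{a_k})\cdots\cos(\varphi_1S_{a_1})\,o,\tag{S2}$$

with proper angles, different neighboring axes, and $o\in O$. We claim that

$$|c_n(g)|^2\le(3/4)^{|g|/2-1}.\tag{S3}$$

*Odd $N$ with $4\nmid q$, or even $N$ with $8\nmid q$.* The second factor of Eq. (11) lies in $\mathcal B$. All angles in Eq. (S2) can therefore be taken in $(4\pi/q')\mathbb Z$. By Lemma 1, distinct reduced words with these angles lie in distinct cosets $wO$. Hence $|c_n(wo)|$ is unchanged when any one angle of $w$ is reversed. It follows that $|c_n(g)|^2\le2^{-|g|}$.

*Even $N$, any $q$.* Let $\mathcal W_k^a$ be the span of the products (S2) of length $k$ with leftmost axis $a$. Take $\xi\in\mathcal W_k^a$ with $k\ge3$, and fix an axis $b\ne a$. For proper $\varphi$, let $\xi_\varphi$ be the part of $r_a(-\varphi)\xi$ with length $k-1$ and leftmost axis $b$.

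A quarter-turn about $a$ exchanges the other two axes. By Lemma 1, angles that differ modulo $\pi$ therefore select disjoint sets of coefficients of $\xi$. In particular, $\|\xi_\varphi\|^2+\|\xi_{-\varphi}\|^2\le\|\xi\|^2$.

For a single product $\xi=\cos(\chi S_a)\xi'$, the vector $\xi_\varphi$ is a sum of terms $\frac12r_a(\vartheta)\xi'$ with $\vartheta\in(\pi/2)\mathbb Z$. The vector $\xi_{-\varphi}$ has the same terms with $\vartheta$ replaced by $-\vartheta$. Thus $\xi_\varphi\in\mathcal W_{k-1}^b$, and $\xi_\varphi$ and $\xi_{-\varphi}$ have the same component with $r_a(\pi)=1$.

Write $\xi_\varphi=\xi^++\xi^-$, where $r_a(\pi)\xi^\pm=\pm\xi^\pm$. Then

$$2\|\xi^+\|^2+\|\xi^-\|^2\le\|\xi\|^2.$$

Now remove a second rotation, with angle $\varphi'$, in the same way. The half-turn $r_a(\pi)$ exchanges the branches $\pm\varphi'$, so $\|(\xi^\pm)_{\varphi'}\|\le\|\xi^\pm\|/\sqrt2$. By the Cauchy–Schwarz inequality,

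$$\|(\xi_\varphi)_{\varphi'}\|^2\le\tfrac12\big(\|\xi^+\|+\|\xi^-\|\big)^2\le\tfrac34\|\xi\|^2.$$

Iterating along a reduced word for $g$ proves Eq. (S3).

### Spreading to long words

Let $\Pi_k$ now project onto lengths at most $k$ in $\ell^2(G)$. The term of index $i$ in Eq. (7) is supported on lengths $i$ and $i+1$. Only terms with $i\le k$ therefore contribute to $\Pi_k\mathcal G$.

The factors in Eq. (7) are algebraic in $z$. Since $f<1$, we can choose closed arcs $I'\subset\operatorname{int}I$, free of atoms, such that $\mu(I')>0$ and all the factors continue analytically to a neighborhood of $\{z:1/z\in I\}$. In that neighborhood $\|\Pi_k\mathcal G\|\le C_1^{k+1}$ for some constant $C_1$. In the unit disk, $\|\Pi_k\mathcal G\|\le(1-|z|)^{-1}$.

Let $F_n$ be the convolution, on the circle, of the indicator of $I'$ with the normalized kernel proportional to $[(2+y+y^{-1})/4]^{\lfloor n/2\rfloor}$. The normalizing factor is $O(\sqrt n)$. Then $F_n$ is a Laurent polynomial of degree at most $n/2$. On the circle it lies in $[0,1]$ and tends to the indicator of $I'$, except at the endpoints. We have

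$$\Pi_k\big[V^nF_n(V)\big]=\oint\Pi_k\mathcal G(z)\,z^{-n}F_n(1/z)\,\frac{dz}{2\pi iz}.$$

Choose the contour to have radius $1+\epsilon$ when the argument of $1/z$ is in $I$, and radius $1-1/n$ elsewhere. Join the two parts radially, with $\epsilon>0$ small and fixed.

On the outer arc, the maximum principle gives $|z^{-n}F_n(1/z)|\le(1+\epsilon)^{-n/2}$. On the rest of the contour, $1/z$ stays close to the circle and away from $I'$. There the kernel is exponentially small in $n$, and $|z|^{-n}$ is bounded.

The integral is thus $O(C_1^ke^{-c_1n})$ for some $c_1>0$. It tends to zero for $k=\lfloor c_2n\rfloor$ if $c_2>0$ is small.

Both $\|V^nF_n(V)\|^2$ and the overlap of $V^nF_n(V)$ with $V^n$ tend to $\mu(I')$. The Cauchy–Schwarz inequality then gives

$$\liminf_{n\to\infty}\sum_{|g|>c_2n}|c_n(g)|^2\ge\mu(I')>0.$$

Together with Eqs. (4) and (S3), this proves Theorem 4(a).

## S5. Single-qubit entropy

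For odd $N$ with $4\mid q$, Theorem 4(b) follows from Theorem 1. In all other cases of parts (b) and (c), we have $q'\ge3$, and the weights are invariant under reversal of any one angle (Sec. S4).

The average of the spatial rotations by $\pm\varphi$ about an axis is diagonal. Its entries are 1 on that axis and $\cos\varphi$ on the other two. Two such averages about different axes have a product of norm at most $\cos(\pi/q')$. Words longer than $k$ therefore contribute at most $\cos^{\lfloor k/2\rfloor}(\pi/q')$ to $|\mathbf r_n|$, uniformly in $n$.

If $f=0$, then $\mu$ is absolutely continuous. Each $c_n(g)=\langle g^{-1}V^n\rangle$ is then a Fourier coefficient of an absolutely continuous measure, so it tends to zero. There are finitely many elements of each length. Hence $\mathbf r_n\to0$, which proves part (b).

For $q=3$, put $\rho_a=r_a(4\pi/3)$, so that $\rho_a^3=1$. Define

$$\xi_0=\tfrac13\sum_w\big(-\tfrac12\big)^{|w|}w,$$

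where $w$ runs over the reduced words in $\rho_x^{\pm1},\rho_z^{\pm1}$, including the empty word. There are $2^{k+1}$ words of each length $k\ge1$, so $\|\xi_0\|^2=\langle\xi_0\rangle=1/3$.

The vector $\xi_0$ commutes with $R$ and with the coordinate half-turns. It is annihilated by $1+\rho_a+\rho_a^2$ for $a=x,z$, so the first factor of Eq. (11) acts on it as $\zeta_1$. The second factor, call it $b$, is a root of unity or $r_z(\pi)$. Therefore

$$V^n\xi_0=(\zeta_1bR)^n\xi_0.$$

This sequence is periodic, so $\xi_0$ lies in the pure point subspace of $V$. The pure point component of the identity has squared norm $f=1/3$, and its overlap with $\xi_0$ is $1/3$. By the equality case of the Cauchy–Schwarz inequality, it equals $\xi_0$.

Every coefficient of $V^n(1-\xi_0)$ thus tends to zero. The bound on long words also holds for $V^n\xi_0$, so $|\mathbf r_n|\to|\mathsf D\mathbf r_0|$, where $\mathsf D=\frac19\sum_w4^{-|w|}w$ acts on three-dimensional space.

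On that space, the matrices

$$\mathsf A=\tfrac14(\rho_z+\rho_z^{-1})=\operatorname{diag}\big(-\tfrac14,-\tfrac14,\tfrac12\big),\qquad\mathsf B=\tfrac14(\rho_x+\rho_x^{-1})=\operatorname{diag}\big(\tfrac12,-\tfrac14,-\tfrac14\big)$$

commute. Summing their alternating products gives

$$\mathsf D=\frac{(1+\mathsf A)(1+\mathsf B)}{9\,(1-\mathsf{AB})}=\operatorname{diag}\Big(\frac19,\frac1{15},\frac19\Big).$$

Substitution into $S_{\rm lin}=(1-|\mathbf r_n|^2)/2$ proves Theorem 4(c).
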